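\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\vc}{^{\mathrm{vc}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\lk}{lk}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Cohen--Macaulay Duality without Local Finiteness}
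\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wade and Wasserman extended Poincar\'e duality to locally finite, locally Cohen--Macaulay simplicial complexes. We remove local finiteness from their theorem. The isomorphisms are still cap products with a fundamental class, but locally finite homology must be understood in the singular sense. Its simplicial counterpart can be used, for all coefficients, exactly when the $1$-skeleton has countable colouring number. For spherical and irreducible affine buildings of constant infinite thickness we determine the degrees in which the simplicial statement holds. For the Tits building of $\mathrm{GL}_6(\mathbb{R})$, in degree two, it is equivalent to the Continuum Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
An $n$-dimensional simplicial complex $X$ is \emph{locally Cohen--Macaulay} (locally CM) if its local homology at every point vanishes below degree $n$. The local homology groups in degree $n$ form a sheaf $h_n$ on the poset of simplices, and the local cohomology groups form a cosheaf $h^n$. Wade and Wasserman \cite{WW} proved that a locally CM complex satisfies a form of Poincar\'e duality with these coefficients, provided that it is locally finite. That proviso excludes some of the most familiar CM complexes, such as buildings over infinite fields. We show that it can be dropped, and we determine how much of the simplicial form of the theorem survives.

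\subsection{Results}

\subsubsection{Duality for arbitrary complexes}
We write $H^*(X;h_n)$ and $H^*_\fin(X;h_n)$ for the cohomology of arbitrary and of finite cochains with values in $h_n$. Similarly $H_*^\infty(X;h^n)$ and $H_*(X;h^n)$ denote the homology of arbitrary and of finite chains with values in $h^n$. For general coefficients the differentials defining $H_\fin^*$ and $H^\infty_*$ require local finiteness, but for $h_n$ and $h^n$ they do not (Lemma~\ref{l:sums}). The (co)homology groups of the realisation $|X|$, which has the weak topology, are singular groups with integer coefficients.

\begin{thmA}\label{A}
Let $X$ be any $n$-dimensional locally CM simplicial complex. There is a class $[X]\in H_n^\infty(X;h^n)$ such that $[X]\cap-$ gives isomorphisms
\begin{align*}
H^p_\fin(X;h_n)&\xrightarrow{\cong}H_{n-p}(|X|), & H^p_c(|X|)&\xrightarrow{\cong}H_{n-p}(X;h^n),\\
H^p(X;h_n)&\xrightarrow{\cong}H^\lf_{n-p}(|X|), & H^p(|X|)&\xrightarrow{\cong}H^\infty_{n-p}(X;h^n)
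\end{align*}
for all $p$.
\end{thmA}

The full result is Theorem~\ref{t:duality}. It allows (co)sheaf coefficients and an arbitrary pair of subcomplexes $K\subset L$, with the CM condition imposed only on $L\setminus K$. It also has a converse. For locally finite $X$ it specialises to all eight isomorphisms of the CM Duality Theorem of \cite{WW}, by Corollary~\ref{c:ww}. Finite dimension is needed: a simplex on infinitely many vertices has no local homology at all.

\subsubsection{Simplicial duality}
Three of the four singular groups in Theorem~\ref{A} can always be computed from simplicial (co)chains of $X$. The exception is $H^\lf_*(|X|)$. Let $H^\lf_*(X)$ be the homology of the simplicial chains that involve finitely many simplices at each vertex. We say that $X$ satisfies \emph{simplicial duality in degree $p$} if the natural map
\[
H^\lf_{n-p}(X)\longrightarrow H^\lf_{n-p}(|X|)\cong H^p(X;h_n)
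\]
is an isomorphism. Definition~\ref{d:simplicial} gives the version with coefficients.

A graph has \emph{countable colouring number} if its vertices can be well-ordered so that each has finitely many earlier neighbours.

\begin{thmA}\label{B}
For a locally CM complex $X$ of dimension $n\geq1$ the following are equivalent.
\begin{enumerate}
\item The $1$-skeleton of $X$ has countable colouring number.
\item $X$ satisfies simplicial duality in all degrees, over every cosheaf over which it is locally CM.
\item Every skeleton of $X$ satisfies simplicial duality in all degrees over $\Z$.
\end{enumerate}
When these hold, there is an ordering of the vertices for which the cap product formula of \cite{WW} defines an isomorphism $H^p(X;h_n)\to H^\lf_{n-p}(X)$.
\end{thmA}

Condition (1) holds for locally finite complexes, for countable complexes and for barycentric subdivisions. We do not claim that it follows in general from simplicial duality over $\Z$ for $X$ alone. It does follow, already from degree one, if $X$ stays locally CM whenever fewer vertices than it has are deleted, the number of vertices being infinite (Corollary~\ref{c:degreeone}).

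\subsubsection{Buildings}
For buildings we can decide each degree separately. Call a building \emph{locally spherical} if the links of its vertices are spherical. Spherical buildings and irreducible affine buildings are examples.

\begin{thmA}\label{C}
Let $X$ be a locally spherical building of type $(W,S)$ and dimension $n$, in which every panel lies in exactly $\kappa$ chambers, with $\kappa$ infinite. Let $a$ be the largest number of pairwise commuting elements of $S$. For $1\leq p\leq n$ we have $H^\lf_{n-p}(X)=0$, whereas
\[
H^p(X;h_n)\neq0\quad\Longleftrightarrow\quad p<a\ \text{ and }\ \kappa\geq\aleph_p.
\]
Thus simplicial duality holds in degree $p$ if and only if $p\geq a$ or $\kappa<\aleph_p$.
\end{thmA}

The join of $n+1$ discrete sets of size $\aleph_1$ therefore fails simplicial duality for every $n\geq1$, and no smaller cardinality gives an example. For the Tits building of $\mathrm{GL}_N(k)$, with $k$ an infinite field, we have $\kappa=|k|$ and $a=\lfloor N/2\rfloor$. Over $\mathbb{R}$, simplicial duality in degree one holds for $N=3$ and fails for $N\geq4$. In degree two it holds for $N=4,5$, and for each $N\geq 6$ it is equivalent to the Continuum Hypothesis.

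\subsection{A brief history: dual cells, finiteness hypotheses, and cardinals}

\subsubsection{Duality with local homology coefficients}
The subject goes back to Zeeman's spectral sequence \cite{Zeeman}, which was developed by McCrory \cite{McCrory}. For paracompact spaces of finite dimension, Cartan's argument with the sheaf of singular chains relates locally finite singular homology to the cohomology of the topological local homology sheaf; see \cite{Swan}, and \cite{Bredon} for the locally compact theory. So the left-hand column of Theorem~\ref{A} has classical antecedents as an abstract isomorphism. Our tools for Theorem~\ref{A} are also classical: dual cells, and the cap product with values in the barycentric subdivision due to Flexner \cite{Flexner}, which appears in \cite{McCrory}. What we add is the choice of supports, and of a group to hold the fundamental class, under which they give all four dualities for all complexes.

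\subsubsection{Combinatorial versions}
Besides \cite{WW}, the closest result is Chenal's cellular Poincar\'e--Lefschetz theorem \cite{Chenal}. It gives the first isomorphism of Theorem~\ref{A}, with cosheaf coefficients, for locally finite regular CW complexes, and it does so by an injective quasi-isomorphism into the chains on pairs of incident cells. We use the same device. Li, Li, Liu and Nguyen \cite{LLLN} prove a cap product duality for sheaves on finite cell complexes. The duality theories of Yanagawa \cite{Yanagawa} and of Sancho de Salas and Torres Sancho \cite{ST} concern finite complexes and posets, and the forms of Verdier duality due to Curry \cite{Curry} and Aoki \cite{Aoki} assume local finiteness.

\subsubsection{Locally finite homology and infinite combinatorics}
Frigerio and Moraschini \cite[Chapter 10]{FM} compare simplicial with singular locally finite homology for locally finite multicomplexes, and suggest that local finiteness is probably not needed. Theorem~\ref{B} shows that it cannot be omitted, even for graphs. The colouring number was introduced by Erd\H{o}s and Hajnal \cite{EH}. The cardinals in Theorem~\ref{C} enter through the partition theorem of Kuratowski and Sierpi\'nski \cite{Kuratowski,Sierpinski}. Similar thresholds govern derived limits \cite{Goblot,Mitchell}, and Osofsky \cite{Osofsky} tied the Continuum Hypothesis to homological dimension. We know of no earlier form of Theorems~\ref{B} and~\ref{C}.

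\subsection{A sketch of the proofs}
A simplex of the barycentric subdivision $X'$ is a flag $\sigma_0<\dots<\sigma_j$. A simplex of $X$ may have infinitely many cofaces, but it has only finitely many faces. Hence a chain on $X'$ is locally finite exactly when each $\sigma$ is the least entry of finitely many of its flags. Sorting flags by their least entry therefore writes each (co)chain group that we need as a sum or a product of local terms, and the local term at $\sigma$ computes local (co)homology. This gives Theorem~\ref{A}.

To return from $X'$ to $X$ one sends each simplex to its first vertex. Countable colouring number is the condition for this map to be finite-to-one in some ordering, and this gives the positive half of Theorem~\ref{B}. The negative results come from choice functions. If a cocycle in $C^p(X;h_n)$ is nowhere zero and is a coboundary, then a primitive selects a codimension-one face of each $p$-simplex in a finite-to-one way. Large joins admit no such selection. The matching vanishing theorem is a transfinite induction over links.

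\subsection{Outline}
Section~\ref{s:setup} sets up supports and the cap product. Theorem~\ref{A} is proved in Section~\ref{s:duality}, Theorem~\ref{B} in Section~\ref{s:simplicial}, and Theorem~\ref{C} in Section~\ref{s:buildings}.

\section{Supports and the Cap Product}\label{s:setup}
We define the (co)chain complexes in Section~\ref{s:complexes} and describe them on the barycentric subdivision in Section~\ref{s:subdivision}. The cap products are constructed in Section~\ref{s:cap}.

\subsection{(Co)homology of complexes that are not locally finite}\label{s:complexes}

\subsubsection{Conventions}
Throughout, $X$ is a simplicial complex of finite dimension $n$, and $X_k$ is its set of $k$-simplices. Simplices are non-empty, and $\leq$ is the face relation. We orient each simplex, vertices positively, and write $[\tau:\sigma]$ for the incidence number. It is zero unless $\sigma$ is a codimension-one face of $\tau$. For a set $F$ of vertices, $X-F$ is the full subcomplex on the remaining vertices.

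A \emph{sheaf} $\F$ is a covariant functor from the poset of simplices to abelian groups, and a \emph{cosheaf} $\G$ is a contravariant one. In both cases $x|_\tau$ is the image of $x$ under the structure map to the group at $\tau$. Chains with values in $\G$ and cochains with values in $\F$ have differentials
\begin{equation}\label{e:diff}
(\partial z)_\sigma=\sum_\tau[\tau:\sigma]\,z_\tau|_\sigma,\qquad(\delta\phi)_\tau=\sum_\sigma[\tau:\sigma]\,\phi_\sigma|_\tau.
\end{equation}
Coefficients that are not displayed are $\Z$. Our duality maps are integer combinations of structure maps. They are therefore linear whenever the coefficients are modules or bimodules over a ring.

\subsubsection{Supports}
The complex $C_\bullet(X;\G)$ consists of finite chains, and $C^\bullet(X;\F)$ consists of all cochains. A possibly infinite chain is \emph{locally finite} if each vertex lies in finitely many simplices of its support. A cochain is \emph{compactly supported} if some finite set of vertices meets every simplex of its support. These form complexes $C^\lf_\bullet(X;\G)$ and $C_c^\bullet(X;\F)$. As usual, relative chain complexes are quotients and relative cochain complexes are kernels of restriction.

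\subsubsection{Local homology and cohomology}
For a simplex $\sigma$ put
\[
c_q(\sigma;\G)=\bigoplus_{\sigma\leq\alpha\in X_q}\G(\alpha),\qquad c^q(\sigma;\F)=\prod_{\sigma\leq\alpha\in X_q}\F(\alpha).
\]
These are the chains and cochains of $X$ relative to the complement of the open star of $\sigma$. Their (co)homology groups are denoted $h_q^\G(\sigma)$ and $h^q_\F(\sigma)$. Forgetting coordinates makes $h_q^\G$ a sheaf, and extension by zero makes $h^q_\F$ a cosheaf. Since $\dim X=n$, the group $h_n^\G(\sigma)$ is a subgroup of $c_n(\sigma;\G)$ and $h^n_\F(\sigma)$ is a quotient of $c^n(\sigma;\F)$. Over $\Z$ we have $h_q(\sigma)\cong\tilde H_{q-\dim\sigma-1}(\lk\sigma)$.

The following two observations take the place of local finiteness.

\begin{lemma}\label{l:sums}
Let $\sigma$ be a simplex.
\begin{enumerate}
\item If $z\in h_n^\G(\sigma)$, then $z|_\tau=0$ for all but finitely many $\tau\geq\sigma$.
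\item Every family of classes $y_\tau\in h^n_\F(\tau)$, indexed by the simplices $\tau\geq\sigma$, has a well-defined sum $\sum_\tau y_\tau|_\sigma\in h^n_\F(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z|_\tau\neq0$, then $\tau$ is a face of one of the finitely many simplices occurring in $z$. For (2), choose representatives $u_\tau\in c^n(\tau;\F)$ and extend them by zero. At a simplex $\alpha$ only the terms with $\tau\leq\alpha$ contribute to $\sum u_\tau$, so this sum is defined. For the same reason $\sum\delta w_\tau=\delta\sum w_\tau$ for any $w_\tau\in c^{n-1}(\tau;\F)$, so its class does not depend on the representatives.
\end{proof}

Let $K\subset L$ be subcomplexes, not necessarily full. Write $Z=L\setminus K$ and $Z_p=Z\cap X_p$. By the lemma, \eqref{e:diff} defines differentials on
\begin{align*}
C^p_\fin(L,K;h_n^\G)&=\bigoplus_{\sigma\in Z_p}h_n^\G(\sigma),& C_p(L,K;h^n_\F)&=\bigoplus_{\sigma\in Z_p}h^n_\F(\sigma),\\
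C^p(L,K;h_n^\G)&=\prod_{\sigma\in Z_p}h_n^\G(\sigma),& C_p^\infty(L,K;h^n_\F)&=\prod_{\sigma\in Z_p}h^n_\F(\sigma).
\end{align*}
Identities between infinite sums, such as $\partial^2=0$, are checked on representatives one coordinate at a time, where the sums are finite. If $X$ is locally finite, then $C_\fin^\bullet=C_c^\bullet$ and $C^\infty_\bullet=C^\lf_\bullet$.

\subsection{The barycentric subdivision}\label{s:subdivision}

\subsubsection{Flags and supplements}
The simplices of the barycentric subdivision $X'$ are the flags $s=(\sigma_0<\dots<\sigma_j)$, oriented by this order. Write $\min s=\sigma_0$ and $\max s=\sigma_j$. We pull (co)sheaves back to $X'$ by evaluating them on $\max s$.

The \emph{supplement} $L^*$ of a subcomplex $L$ is the subcomplex of $X'$ of flags with $\min s\notin L$. For $K\subset L$ we have $L^*\subset K^*$, and $K^*\setminus L^*$ consists of the flags with $\min s\in Z$. Put
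\[
E_j(\sigma)=\bigoplus_{s\in X'_j,\ \min s=\sigma}\G(\max s),\qquad E^j(\sigma)=\prod_{s\in X'_j,\ \min s=\sigma}\F(\max s).
\]
These are (co)chain complexes for the simplicial differential with the face deleting $\sigma_0$ left out.

\begin{lemma}\label{l:sort}
As groups,
\begin{align*}
C_j(K^*,L^*;\G)&=\bigoplus_{\sigma\in Z}E_j(\sigma),& C^j_c(K^*,L^*;\F)&=\bigoplus_{\sigma\in Z}E^j(\sigma),\\
C_j^\lf(K^*,L^*;\G)&=\prod_{\sigma\in Z}E_j(\sigma),& C^j(K^*,L^*;\F)&=\prod_{\sigma\in Z}E^j(\sigma).
\end{align*}
\end{lemma}
\begin{proof}
The least entry of a flag containing $\tau$ is one of the finitely many faces of $\tau$. So a set of flags is finite at each vertex of $X'$ if and only if $\min$ is finite-to-one on it. Likewise, some finite set of vertices meets all its members if and only if $\min$ takes finitely many values on it.
\end{proof}

\subsubsection{Dual cells}
For $\sigma\leq\alpha$ and $j=\dim\alpha-\dim\sigma$, define the integral chain
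\[
D(\sigma,\alpha)=\sum_{\sigma=\sigma_0<\dots<\sigma_j=\alpha}[\sigma_1:\sigma_0]\cdots[\sigma_j:\sigma_{j-1}]\,(\sigma_0<\dots<\sigma_j).
\]
Set $D(\sigma,\alpha)=0$ if $\sigma\not\leq\alpha$. In the boundary of this chain, the faces deleting an intermediate entry cancel, because $\sum_\tau[\sigma_{i+1}:\tau][\tau:\sigma_{i-1}]=0$. What remains is
\begin{equation}\label{e:dD}
\partial D(\sigma,\alpha)=\sum_\rho[\rho:\sigma]\,D(\rho,\alpha)+(-1)^j\sum_\beta[\alpha:\beta]\,D(\sigma,\beta).
\end{equation}

\subsection{The cap product}\label{s:cap}

\subsubsection{Pairings}
An integral class $y=[u]\in h^n(\tau)$ pairs with $z\in h_n^\G(\tau)$ and with $x\in\F(\tau)$ by
\[
\langle y,z\rangle=\sum_\alpha u_\alpha\, z_\alpha|_\tau\in\G(\tau),\qquad y\cdot x=\big[(u_\alpha\, x|_\alpha)_\alpha\big]\in h^n_\F(\tau).
\]
The first sum is finite, and both expressions vanish if $u$ is a coboundary. If $\beta\leq\tau$, $z\in h_n^\G(\beta)$ and $x\in\F(\beta)$, then
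\begin{equation}\label{e:proj}
\langle y,z|_\tau\rangle|_\beta=\langle y|_\beta,z\rangle,\qquad(y\cdot x|_\tau)|_\beta=y|_\beta\cdot x.
\end{equation}

\subsubsection{The two products}
Let $\eta\in C_k^\infty(X;h^n)$. For $\phi\in C^p(L,K;h_n^\G)$ define
\[
\eta\cap\phi=\sum_{\sigma\in Z_p}\ \sum_{\sigma\leq\tau\in X_k}\langle\eta_\tau,\phi_\sigma|_\tau\rangle\,D(\sigma,\tau)\ \in C^\lf_{k-p}(K^*,L^*;\G).
\]
For $\psi\in C^j(K^*,L^*;\F)$ define $\eta\cap\psi\in C^\infty_{k-j}(L,K;h^n_\F)$ by
\[
(\eta\cap\psi)_\sigma=\sum_{\sigma\leq\tau\in X_k}\big(\eta_\tau\cdot\psi(D(\sigma,\tau))\big)\big|_\sigma.
\]
These make sense by Lemmas~\ref{l:sums} and~\ref{l:sort}. The same lemmas show that $\eta\cap\phi$ is a finite chain if $\phi$ is finite, and that $\eta\cap\psi$ is a finite chain if $\psi$ is compactly supported.

\begin{proposition}\label{p:leibniz}
We have
\[
\partial(\eta\cap\phi)=\eta\cap\delta\phi+(-1)^{k-p}\,\partial\eta\cap\phi,\qquad
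\eta\cap\delta\psi=\partial(\eta\cap\psi)+(-1)^{j+1}\,\partial\eta\cap\psi.
\]
Hence both products pass to (co)homology.
\end{proposition}
\begin{proof}
Substitute \eqref{e:dD} into the left-hand sides. In the sum over $\rho$, the terms with $\rho\notin L$ lie in $L^*$ and drop out, and the others give the first term on the right. By \eqref{e:proj}, the sum over $\beta$ gives the second term.
\end{proof}

No ordering of the vertices has been used. With constant coefficients these products commute with simplicial automorphisms already on chains.

\section{Duality for Arbitrary Complexes}\label{s:duality}
Section~\ref{s:theorem} proves duality in terms of the barycentric subdivision. Section~\ref{s:singular} identifies the groups that occur with singular (co)homology.

\subsection{The Duality Theorem}\label{s:theorem}

\subsubsection{The fundamental class}
For $\alpha\in X_n$ we have $h^n(\alpha)=\Z$. As in \cite{WW}, let $\bar X\in C_n^\infty(X;h^n)$ be the chain with every coefficient equal to $1$. For $\beta\in X_{n-1}$, the class $(\partial\bar X)_\beta$ is represented by $\alpha\mapsto[\alpha:\beta]$, which is the coboundary of the generator of $c^{n-1}(\beta)$. So $\bar X$ is a cycle, and $[X]$ is its class. Writing $\phi^\sigma_\alpha\in\G(\alpha)$ for the coordinates of $\phi_\sigma$, we have
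\begin{equation}\label{e:capX}
\bar X\cap\phi=\sum_{\sigma,\alpha}\phi^\sigma_\alpha\,D(\sigma,\alpha),\qquad(\bar X\cap\psi)_\sigma=\big[\big(\psi(D(\sigma,\alpha))\big)_\alpha\big].
\end{equation}

\subsubsection{The local computation}
For $\sigma\in X_p$ define
\begin{align*}
\Theta_\sigma&\colon c_{p+j}(\sigma;\G)\to E_j(\sigma),& z&\mapsto\sum_\alpha z_\alpha D(\sigma,\alpha),\\
\Theta^\sigma&\colon E^j(\sigma)\to c^{p+j}(\sigma;\F),&\psi&\mapsto\big(\psi(D(\sigma,\alpha))\big)_\alpha.
\end{align*}
By \eqref{e:dD} these commute with the differentials up to a sign depending on $j$. The chains $D(\sigma,\alpha)$ have disjoint supports and coefficients $\pm1$, so $\Theta_\sigma$ is injective and $\Theta^\sigma$ is surjective.

\begin{lemma}\label{l:local}
The maps $\Theta_\sigma$ and $\Theta^\sigma$ induce isomorphisms on (co)homology.
\end{lemma}
\begin{proof}
For $\alpha\geq\sigma$, let $I(\alpha)$ be the free complex on the flags with least entry $\sigma$ and greatest entry $\alpha$, whose differential deletes only intermediate entries. Put $j=\dim\alpha-p$. If $j=0$, then $I(\alpha)=\Z D(\sigma,\alpha)$. If $j\geq1$, then up to signs and a shift by two, $I(\alpha)$ is the augmented chain complex of the order complex of the open interval between $\sigma$ and $\alpha$. That order complex is a $(j-2)$-sphere, and $D(\sigma,\alpha)$ is a top-dimensional cycle with coefficients $\pm1$. In both cases $\Z D(\sigma,\alpha)\to I(\alpha)$ is a homotopy equivalence of finite free complexes.

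Now filter the local (co)chains by $\dim\alpha$ and the complexes $E(\sigma)$ by $\dim\max s$. The map induced by $\Theta_\sigma$ on graded pieces is a direct sum of these equivalences tensored with $\G(\alpha)$. The map induced by $\Theta^\sigma$ is a product of their images under $\mathrm{Hom}(-,\F(\alpha))$. The filtrations are finite, so the five lemma finishes the proof.
\end{proof}

\subsubsection{Statement and proof}

\begin{definition}
A cosheaf $\G$ satisfies $(\CM_j)$ on a set $Z$ of simplices if $h^\G_{\dim\sigma+j}(\sigma)=0$ for all $\sigma\in Z$ with $\dim\sigma+j<n$. For a sheaf $\F$ we use $h_\F^{\dim\sigma+j}(\sigma)$ instead. If $(\CM_j)$ holds on $Z$ for all $j$, then $X$ is \emph{locally CM on $Z$ over} $\G$, respectively $\F$. We omit $Z$ when $Z=X$.
\end{definition}

\begin{theorem}[Duality]\label{t:duality}
Let $X$ be a simplicial complex of dimension $n$, let $K\subset L$ be subcomplexes, and put $Z=L\setminus K$.
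\begin{enumerate}
\item For a cosheaf $\G$, the maps $[X]\cap-$,
\begin{align*}
H^{n-j}_\fin(L,K;h_n^\G)&\to H_j(K^*,L^*;\G),\\
H^{n-j}(L,K;h_n^\G)&\to H^\lf_j(K^*,L^*;\G),
\end{align*}
are surjective if $(\CM_j)$ holds on $Z$, and injective if $(\CM_{j+1})$ does.
\item For a sheaf $\F$, the maps $[X]\cap-$,
\begin{align*}
H^j_c(K^*,L^*;\F)&\to H_{n-j}(L,K;h^n_\F),\\
H^j(K^*,L^*;\F)&\to H^\infty_{n-j}(L,K;h^n_\F),
\end{align*}
are injective if $(\CM_j)$ holds on $Z$, and surjective if $(\CM_{j+1})$ does.
\end{enumerate}
In particular, they are isomorphisms for all $j$ if $X$ is locally CM on $Z$ over the coefficients. Conversely, suppose that one of the four maps is an isomorphism for all $j$ whenever $K=\emptyset$ and $L$ is a closed simplex. Then $X$ is locally CM over the coefficients.
\end{theorem}
\begin{proof}
(1) By \eqref{e:capX} and Lemma~\ref{l:sort}, the chain map $\bar X\cap-$ is the direct sum, or the product, of the injections $\Theta_\sigma\colon h_n^\G(\sigma)\to E_{n-\dim\sigma}(\sigma)$. As a graded group its cokernel $Q$ is therefore the sum or product of
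\[
Q(\sigma)=E_\bullet(\sigma)/\Theta_\sigma h_n^\G(\sigma),\qquad\sigma\in Z.
\]
The complex $E_\bullet(\sigma)$ vanishes above degree $n-\dim\sigma$, and by Lemma~\ref{l:local} we have divided by its cycles in that degree. So $H_j(Q(\sigma))$ is $h^\G_{\dim\sigma+j}(\sigma)$ when $\dim\sigma+j<n$, and is zero otherwise.

The differential of $Q$ differs from those of the $Q(\sigma)$ by the face deleting $\sigma_0$, which raises the dimension of the least entry. Hence $Q$ has a finite filtration whose quotients are the complexes $\bigoplus_{\sigma\in Z_p}Q(\sigma)$, or the corresponding products. Sums and products are exact, so $(\CM_j)$ implies $H_j(Q)=0$. The long exact sequence gives (1).

(2) Here $\bar X\cap-$ is the sum or product of the surjections $E^{n-\dim\sigma}(\sigma)\to h^n_\F(\sigma)$ induced by $\Theta^\sigma$. Let $N(\sigma)\subset E^\bullet(\sigma)$ be the kernel. By Lemma~\ref{l:local}, $H^j(N(\sigma))$ is $h_\F^{\dim\sigma+j}(\sigma)$ when $\dim\sigma+j<n$, and is zero otherwise. The kernel $N$ of $\bar X\cap-$ is filtered as before, so $(\CM_j)$ implies $H^j(N)=0$. This gives (2).

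For the converse, suppose that $X$ is not locally CM over $\G$. Take $\sigma$ minimal with $Q(\sigma)$ not acyclic, and let $L$ be its closure. Exactly one quotient in the filtration of $Q$ fails to be acyclic, so $Q$ is not acyclic. For $\F$, argue with $N$.
\end{proof}

\begin{remark}
The converse needs subcomplexes. Let $X$ be a $2$-simplex with an extra edge attached at one vertex. Then $h_2$ is supported on the $2$-simplex, and $H^p(X;h_2)\cong H_{2-p}(X)$ for all $p$, but $X$ is not locally CM.
\end{remark}

\subsection{Comparison with singular (co)homology}\label{s:singular}
A singular chain is locally finite if every point has a neighbourhood meeting finitely many of its simplices. A singular cochain has compact support if it vanishes on all singular simplices that miss some compact set. We regard flags as affine singular simplices, so that $C_\bullet(X')$ is a subcomplex of the singular complex $S_\bullet(|X|)$.

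\begin{proposition}\label{p:singular}
With constant coefficients, this inclusion identifies the groups $H_*$, $H_*^\lf$, $H^*$ and $H_c^*$ of $X'$ with the corresponding singular groups of $|X|$.
\end{proposition}
\begin{proof}
For any subcomplex $L$, the inclusion $|L^*|\subset|X|-|L|$ is a homotopy equivalence \cite[\S70]{Munkres}. So $S_\bullet(|X|-|L|)/C_\bullet(L^*)$ is acyclic.

For a singular simplex $t$, let $L_t$ be the subcomplex of closed simplices missing the image of $t$. If $t'$ is a face of $t$, then $L_t\subset L_{t'}$. By induction on $\dim t$ we choose $r(t)\in C_\bullet(L_t^*)$ and $T(t)\in S_\bullet(|X|-|L_t|)$ with
\[
\partial T(t)+T(\partial t)=t-r(t).
\]
Indeed, $t-T(\partial t)$ lies in $S_\bullet(|X|-|L_t|)$ and has boundary $r(\partial t)\in C_\bullet(L_t^*)$, so acyclicity provides $T(t)$ and $r(t)$. When $t$ is a flag we take $r(t)=t$ and $T(t)=0$. Thus $r$ is a chain deformation retraction onto $C_\bullet(X')$, with the following property:
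\begin{equation}\label{e:miss}
\text{if $t$ misses a subcomplex of $X$, then so do $r(t)$ and $T(t)$.}
\end{equation}

A family of singular simplices is locally finite if and only if each closed simplex of $X$ meets finitely many of them. One direction is compactness. For the other, the union of the images in any subfamily is closed in the weak topology, and we apply this to the members missing a given point. By \eqref{e:miss}, the maps $r$ and $T$ extend to locally finite chains. Every compact set lies in a finite subcomplex, so their duals preserve compact supports. Finally, a flag $s$ meets the closed simplex $\tau$ exactly when $\min s\leq\tau$. By Lemma~\ref{l:sort}, the singular support conditions restrict to the simplicial ones on $X'$.
\end{proof}

By \eqref{e:miss} the same proof identifies the groups of $(K^*,L^*)$ with those of the open pair $(|X|-|K|,|X|-|L|)$, where local finiteness and compactness refer to $|X|$.

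\begin{proof}[Proof of Theorem~\ref{A}]
The groups $h_n(\sigma)$ are free abelian, so by the universal coefficient theorem the local cohomology also vanishes below degree $n$. Apply Theorem~\ref{t:duality} with $(L,K)=(X,\emptyset)$, and then Proposition~\ref{p:singular}.
\end{proof}

\section{Simplicial Duality}\label{s:simplicial}
We now ask when the subdivision can be undone. Section~\ref{s:undo} gives a sufficient condition and recovers the theorem of \cite{WW}. Section~\ref{s:criterion} shows that the condition is necessary.

\subsection{Undoing the subdivision}\label{s:undo}

\subsubsection{The first vertex map}
Let $\sd\colon C_\bullet(X)\to C_\bullet(X')$ be the subdivision operator. An \emph{ordering} of $X$ is a total order on the vertices of each simplex, compatible with passing to faces; in \cite{WW} this is called an orientation. Given an ordering, we orient simplices accordingly and let $\pi\colon X'\to X$ be the simplicial map taking each simplex to its first vertex. Call the ordering \emph{proper} if every vertex is the first vertex of finitely many edges. Then $\pi$ is finite-to-one on vertices.

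For a full subcomplex $L$, let $L\vc$ be the full subcomplex on the other vertices. We say that $L$ \emph{comes last} if in every simplex its vertices follow those of $L\vc$. In that case $\sigma\notin L$ exactly when $\pi(\sigma)\in L\vc$.

\begin{proposition}\label{p:undo}
Fix an ordering of $X$ and a full subcomplex $L$ that comes last. With any coefficients, $\sd$ and $\pi$ induce inverse homotopy equivalences on finite chains and on arbitrary cochains, between $X$ and $X'$, between $L\vc$ and $L^*$, and between $(X,L\vc)$ and $(X',L^*)$. If the ordering is proper, the same holds for locally finite chains and compactly supported cochains.
\end{proposition}
\begin{proof}
We have $\pi\circ\sd=\id$. For a flag $s$, let $\Gamma(s)$ be the full subcomplex of $X'$ on
\[
\{\tau\leq\max s:\ \pi(\tau)\in\pi(s)\}.
\]
It is a cone with apex $\max s$, it grows with $s$, and it contains both $s$ and the subdivision of $\pi(s)$. The acyclic carrier theorem gives an integral chain homotopy $T$ between $\id$ and $\sd\circ\pi$, with $T(s)$ supported in $\Gamma(s)$. If $s\in L^*$, then $\Gamma(s)\subset L^*$, so the subcomplexes are respected.

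Each of $\sd$, $\pi$ and $T$ takes a generator lying in a closed simplex of $X$ to a chain lying in that closed simplex. Inserting structure maps therefore extends them, and the identities between them, to cosheaf coefficients, and dually to sheaf coefficients. This is the transport construction of \cite{WW}.

The map $\sd$ and its dual always respect the support conditions. Suppose that the ordering is proper. If a vertex $v$ occurs in $\pi(s)$, then $s$ meets the finite set $\pi^{-1}(v)$. If a vertex $\tau$ of $X'$ occurs in $T(s)$, then $s$ meets the finite set $\pi^{-1}\pi(\tau)$. Hence $\pi$ and $T$ extend to locally finite chains, and their duals preserve compact supports.
\end{proof}

\begin{corollary}\label{c:compact}
For every $X$ and $\F$, the map $\sd^*\colon H^*_c(X';\F)\to H_c^*(X;\F)$ is an isomorphism.
\end{corollary}
\begin{proof}
On cochains it is the directed union, over finite full subcomplexes $L$, of the maps $C^\bullet(X',L^*;\F)\to C^\bullet(X,L\vc;\F)$. Each of these is a quasi-isomorphism, as one sees by choosing an ordering in which $L$ comes last.
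\end{proof}

\subsubsection{Front and back faces}
For $\alpha=[a_0,\dots,a_n]$ write $\alpha_{\leq j}=[a_0,\dots,a_j]$ and $\alpha_{\geq j}=[a_j,\dots,a_n]$. Let $\sigma\leq\alpha$ have dimension $n-j$. A flag in $D(\sigma,\alpha)$ has non-degenerate image under $\pi$ only if each vertex added along it precedes all those already present. This forces $\sigma=\alpha_{\geq j}$ and determines the flag. Its incidence numbers are all $1$ and its image is $[a_j,\dots,a_0]$. So for $\phi$ of degree $n-j$,
\begin{equation}\label{e:AW1}
\pi(\bar X\cap\phi)=(-1)^{j(j+1)/2}\sum_{\alpha\in X_n}\big(\phi_\alpha^{\alpha_{\geq j}}\big|_{\alpha_{\leq j}}\big)\,\alpha_{\leq j}.
\end{equation}
Let $\pi'$ be the last vertex map. In the same way, $\pi'D(\sigma,\alpha)$ vanishes unless $\sigma=\alpha_{\leq n-j}$, when it is $\pm\alpha_{\geq n-j}$ with a sign depending only on $n$ and $j$. For a $j$-cochain $\psi$ on $X$, the class $(\bar X\cap\pi'^*\psi)_\sigma$ is therefore represented up to this sign by
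\begin{equation}\label{e:AW2}
\alpha\longmapsto\begin{cases}\psi(\alpha_{\geq n-j})|_\alpha&\text{if }\alpha_{\leq n-j}=\sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}
Apart from the signs, \eqref{e:AW1} and \eqref{e:AW2} are the formulas of \cite{WW} for capping with the fundamental class.

\begin{corollary}\label{c:ww}
Let $X$ be an ordered $n$-dimensional complex and let $L$ be a full subcomplex that comes last. Formulas \eqref{e:AW1} and \eqref{e:AW2} give isomorphisms
\begin{align*}
H^p_\fin(L;h_n^\G)&\cong H_{n-p}(X,L\vc;\G),& H^p_\fin(X,L;h_n^\G)&\cong H_{n-p}(L\vc;\G),\\
H^p(X,L;\F)&\cong H^\infty_{n-p}(L\vc;h^n_\F),& H^p(L;\F)&\cong H^\infty_{n-p}(X,L\vc;h^n_\F),
\end{align*}
provided that $X$ is locally CM over the coefficients on $L$, $X\setminus L$, $L\vc$ and $X\setminus L\vc$ respectively. If the ordering is proper, the first row also holds with $H^p$ and $H^\lf_{n-p}$. If the reverse ordering is proper, the second row also holds with $H^p_c$ and $H_{n-p}$.
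\end{corollary}
\begin{proof}
Apply Theorem~\ref{t:duality}(1) to the pairs $(L,\emptyset)$ and $(X,L)$, and then Proposition~\ref{p:undo}. For the second row, apply Theorem~\ref{t:duality}(2) to $(L\vc,\emptyset)$ and $(X,L\vc)$, and then Proposition~\ref{p:undo} for the reverse ordering, in which $L\vc$ comes last.
\end{proof}

Every ordering of a locally finite complex is proper, so this contains the CM Duality Theorem of \cite{WW}.

\begin{warning}
Without properness one cannot replace $L^*$ by $L\vc$ in locally finite homology, even if $X$ is countable. Let $X$ be a star with $\aleph_0$ edges and let $L$ be its set of leaves. Then $H^1(X,L;h_1)$ is the quotient of $\Z^{\aleph_0}$ by a countable subgroup, while $H_0^\lf(L\vc)=\Z$.
\end{warning}

\subsection{The exact criterion}\label{s:criterion}

\subsubsection{Colouring number}
We need the following standard reformulation.

\begin{lemma}\label{l:colouring}
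A graph has countable colouring number if and only if there is a finite-to-one function $f$ assigning to each edge one of its endpoints.
\end{lemma}
\begin{proof}
Given the well-ordering, take the later endpoint. Conversely, given $f$, call a set $A$ of vertices closed if $f(e)\in A$ implies $e\subset A$. Unions of closed sets are closed, and every vertex lies in a countable closed set. Cover the vertices by a well-ordered family of countable closed sets $A_\xi$, and put $B_\xi=A_\xi\setminus\bigcup_{\zeta<\xi}A_\zeta$. Order each $B_\xi$ in type at most $\omega$, and concatenate. A vertex $v\in B_\xi$ has finitely many predecessors in $B_\xi$. If $u$ is a neighbour in an earlier $B_\zeta$, then $f(uv)=v$ by closedness, so there are finitely many such $u$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{B}}

\begin{definition}\label{d:simplicial}
Suppose that $X$ is locally CM over a cosheaf $\G$. It satisfies \emph{simplicial duality in degree $p$ over $\G$} if
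\[
\sd\colon H^\lf_{n-p}(X;\G)\to H^\lf_{n-p}(X';\G)\cong H^p(X;h_n^\G)
\]
is an isomorphism.
\end{definition}

Let $X$ be as in Theorem~\ref{B}. A maximal simplex has local homology $\Z$ in its own dimension, so every simplex lies in an $n$-simplex. The local chain complexes of the $k$-skeleton are those of $X$ cut off above degree $k$, so all skeleta are locally CM.

\begin{proof}[Proof of Theorem~\ref{B}]
Assume (1). The reverse of the well-ordering is a proper ordering of $X$ and of its skeleta. Proposition~\ref{p:undo} gives (2) and (3), and Corollary~\ref{c:ww} gives the last assertion.

Assume (3), and let $G$ be the $1$-skeleton. The sum of the midpoints of all edges is a locally finite $0$-cycle on $G'$. By hypothesis it differs from a chain supported on the vertices of $G$ by the boundary of a locally finite $1$-chain $b$ on $G'$. Each edge $e$ then has an endpoint $f(e)$ such that the flag $(f(e)<e)$ occurs in $b$. As $b$ is locally finite, $f$ is finite-to-one, and Lemma~\ref{l:colouring} gives (1).

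Assume (2). Call a cosheaf \emph{good} if $\sd$ induces isomorphisms on $H_*^\lf$ with coefficients in it. Let $\mathcal{E}$ be the cosheaf equal to $\Z$ on edges and to $0$ elsewhere. The chains of $X'$ with values in $\mathcal{E}$ are the chains of $G'$ relative to the vertices of $G$, and $H_0^\lf(X;\mathcal{E})=0$. So if $\mathcal{E}$ is good, the previous paragraph again gives (1).

For $\tau\leq\alpha\in X_n$, let $\Z[\tau,\alpha]$ be the cosheaf equal to $\Z$ on the simplices $\rho$ with $\tau\leq\rho\leq\alpha$, with identity maps between these groups, and to $0$ elsewhere. Its local chain complex at $\sigma$ is spanned by the $\rho$ with $\sigma\cup\tau\subset\rho\subset\alpha$. This complex is acyclic unless $\sigma\cup\tau=\alpha$, when it is $\Z$ in degree $n$. So $X$ is locally CM over every direct sum of such cosheaves, and these sums are good.

Choose an $n$-simplex $\alpha_e\geq e$ for each edge $e$, and put
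\[
\G^i=\bigoplus_{e\in X_1}\ \bigoplus_{\tau\in X_i,\ e\leq\tau\leq\alpha_e}\Z[\tau,\alpha_e].
\]
The quotient maps $\Z[\tau,\alpha_e]\to\Z[\tau',\alpha_e]$, multiplied by $[\tau':\tau]$, give a sequence
\[
0\to\mathcal{E}\to\G^1\to\G^2\to\dots\to\G^n\to0.
\]
At a simplex $\rho$ with $e\leq\rho\leq\alpha_e$, the summand of $\G^\bullet$ indexed by $e$ is the cochain complex spanned by the $\tau$ with $e\leq\tau\leq\rho$. This is acyclic unless $\rho=e$, so the sequence is exact. The functors $C_\bullet^\lf(X;-)$ and $C_\bullet^\lf(X';-)$ are exact, since a chain can be lifted without enlarging its support. Working from right to left with the five lemma, we find that the kernel of each $\G^i\to\G^{i+1}$ is good. In particular $\mathcal{E}$ is good.
\end{proof}

\section{Duality for Buildings}\label{s:buildings}
Section~\ref{s:kappa} studies simplicial duality, one degree at a time, for complexes that stay locally CM when a small set of vertices is removed. Section~\ref{s:build} applies the results to buildings. All coefficients are $\Z$. We fix an infinite cardinal $\kappa$ and call a set \emph{small} if its cardinality is less than $\kappa$.

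\subsection{Locally $\kappa$-CM complexes}\label{s:kappa}
The following is an infinite version of Baclawski's $k$-CM condition \cite{Baclawski}. Reduced homology includes degree $-1$.

\begin{definition}
An $n$-dimensional complex $X$ with $\kappa$ vertices is \emph{locally $\kappa$-CM} if $\tilde H_j(\lk\sigma-F)=0$ for all simplices $\sigma$, all small sets $F$ of vertices and all $j<n-\dim\sigma-1$. It is \emph{$\kappa$-CM} if in addition $\tilde H_j(X-F)=0$ for all small $F$ and all $j<n$.
\end{definition}

If $X$ is locally $\kappa$-CM, then it is locally CM, and $X-F$ is locally $\kappa$-CM of dimension $n$ for every small $F$. If $n\geq1$, its vertex links are $\kappa$-CM of dimension $n-1$.

\subsubsection{Vanishing of simplicial locally finite homology}

\begin{proposition}\label{p:lf}
If $X$ is locally $\kappa$-CM, then $H_j^\lf(X)=0$ for $j<n$.
\end{proposition}
\begin{proof}
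Let $z$ be a locally finite $j$-cycle avoiding a small set $F$, and let $v\notin F$ be a vertex. The part of $z$ containing $v$ is a cone $v*y$, where $y$ is a finite reduced $(j-1)$-cycle in $\lk v-F$. Since $j-1<n-1$, we have $y=\partial w$ for a finite chain $w$ in $\lk v-F$. Then
\[
z+\partial(v*w)=z+w-v*y
\]
is a locally finite cycle avoiding $F\cup\{v\}$. We call this step eliminating $v$, and after it we add $v$ to $F$.

Suppose that $z$ has countable support. Each step introduces finitely many vertices. So we can eliminate vertices one after another in such a way that every vertex occurring in $z$ or in one of the cones $v*w$ is reached after finitely many steps. An eliminated vertex occurs in no later cone. Hence $b=-\sum v*w$ is locally finite, and $\partial b=z$ because the coefficient of each simplex in the modified cycle is eventually zero. The chain $b$ has countable support and avoids the original set $F$. If $\kappa=\aleph_0$ we are done.

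Let $\kappa$ be uncountable and $z$ arbitrary. The support of $z$ generates a locally finite complex, whose components are countable. So $z=\sum_{\xi<\lambda}z_\xi$ with $\lambda\leq\kappa$, where the $z_\xi$ are cycles with disjoint countable vertex sets. Recursively choose $b_\xi$ as above with $\partial b_\xi=z_\xi$, avoiding the small set of vertices that occur in earlier $b_\zeta$ but not in $z_\xi$. Each vertex occurs in at most two of the $b_\xi$. Thus $\sum b_\xi$ is locally finite, with boundary $z$.
\end{proof}

For such $X$, simplicial duality in degree $p\geq1$ therefore means that $H^p(X;h_n)=0$.

\subsubsection{A sufficient condition}
We iterate the definition of countable colouring number. A graph has \emph{height at most $0$} if it is finite. It has \emph{height at most $m$}, where $m\geq1$, if its vertices can be well-ordered so that the earlier neighbours of each vertex induce a graph of height at most $m-1$.

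\begin{lemma}\label{l:height}
Having height at most $m$ implies having height at most $m+1$. The property passes to subgraphs, and is preserved by adding finitely many vertices with arbitrary edges at them. It holds for every graph with fewer than $\aleph_m$ vertices.
\end{lemma}
\begin{proof}
Each claim follows by induction on $m$. For the first two, keep or restrict the well-ordering. For the third, put the new vertices first. For the last, use a well-ordering of type at most $\omega_{m-1}$.
\end{proof}

For a set $A$ of vertices, let $X_A$ be the full subcomplex on $A$. Let $\tilde C^\bullet(X,A)$ be the complex $C^\bullet(X_A;h_n)$, with $h_n$ the local homology sheaf of $X$, augmented in degree $-1$ by the map $\tilde H_n(X)\to\prod_{v\in A}h_n(v)$.

\begin{proposition}\label{p:vanish}
Suppose that the $1$-skeleton of $X_A$ has height at most $m$. If $X$ is $\kappa$-CM, or if $X$ is locally $\kappa$-CM and $m\geq1$, then $\tilde C^\bullet(X,A)$ is exact in all degrees $i\geq m$.
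\end{proposition}
\begin{proof}
We use induction on $m$. If $m=0$, then $A$ is finite and $X$ is $\kappa$-CM. By Corollary~\ref{c:ww} we have $H^i(X_A;h_n)\cong H_{n-i}(X,X-A)$. This vanishes for $i\geq1$, since $X$ and $X-A$ have no reduced homology below degree $n$. A $0$-cocycle is a compatible family of local cycles at the vertices of $A$, that is, an $n$-cycle of $(X,X-A)$. So exactness in degree $0$ says that $\tilde H_n(X)\to H_n(X,X-A)$ is onto, which holds because $\tilde H_{n-1}(X-A)=0$.

Let $i\geq m\geq1$. We may assume $n\geq1$. Well-order $A$ as in the definition of height, and let $A_v$ be the set of earlier neighbours of $v$. Given an $i$-cocycle $\phi$, we construct $\psi$ with $\delta\psi=\phi$ by recursion on the last vertex of a simplex.

Suppose that $\psi$ has been defined on the simplices with last vertex before $v$, and that $\delta\psi=\phi$ there. Extend $\psi$ by zero to the full subcomplex on the vertices up to and including $v$. On this subcomplex, $\phi-\delta\psi$ is a cocycle supported on simplices containing $v$. The cochains with such support form a copy of $\tilde C^\bullet(\lk v,A_v)$, shifted up by one: the group $h_n(v\cup\tau)$ is the top local homology of $\lk v$ at $\tau$, and $h_n(v)=\tilde H_{n-1}(\lk v)$. As $\lk v$ is $\kappa$-CM, the induction hypothesis says that this complex is exact in degree $i-1\geq m-1$. So we can define $\psi$ on the simplices with last vertex $v$ in such a way that $\delta\psi=\phi$ on all simplices with last vertex at most $v$. No earlier value is changed, so the recursion passes through limit stages.
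\end{proof}

\subsubsection{A necessary condition}

\begin{proposition}\label{p:choice}
Let $X$ be locally $\kappa$-CM and let $1\leq p\leq n$. If $H^p(X;h_n)=0$, then there is a finite-to-one function $f\colon X_p\to X_{p-1}$ with $f(\sigma)<\sigma$ for all $\sigma$.
\end{proposition}
\begin{proof}
First note that all structure maps of $h_n$ are surjective on a locally $\kappa$-CM complex. Indeed, with $d=n-\dim\tau-1$, the map $h_n(\tau)\to h_n(\tau\cup v)$ is $\tilde H_d(\lk\tau)\to H_d(\lk\tau,\lk\tau-v)$, and $\tilde H_{d-1}(\lk\tau-v)=0$.

We construct a $p$-cocycle that is non-zero on every $p$-simplex. It will be a sum of finite coboundaries with disjoint supports. Well-order $X_p$ in type at most $\kappa$, and go through its elements in turn. Suppose that $\sigma$ does not lie in any of the supports chosen so far. Let $F$ be the small set of vertices that occur in those supports and do not belong to $\sigma$. Choose $\rho\in X_{p-1}$ and an $n$-simplex $\alpha$ of $X-F$ with $\rho<\sigma\leq\alpha$. By surjectivity in $X-F$, there is a local cycle $z\in h_n(\rho)$ avoiding $F$ with $z_\alpha=1$. Regard $z$ as a cochain supported on $\rho$. The support of $\delta z$ is finite and contains $\sigma$. Each of its other members has a vertex outside $F\cup\sigma$, so it is disjoint from the earlier supports.

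Let $\phi$ be the sum of all the coboundaries $\delta z$ so chosen. It is nowhere zero. It is a cocycle because the value of $\delta\phi$ on a simplex involves finitely many summands. By hypothesis $\phi=\delta\psi$, so each $\sigma\in X_p$ has a codimension-one face $f(\sigma)$ with $\psi_{f(\sigma)}|_\sigma\neq0$. By Lemma~\ref{l:sums}(1), $f$ is finite-to-one.
\end{proof}

\begin{corollary}\label{c:degreeone}
A locally $\kappa$-CM complex of dimension $n\geq1$ satisfies simplicial duality over $\Z$ in degree one if and only if its $1$-skeleton has countable colouring number. It then satisfies simplicial duality in every degree.
\end{corollary}
\begin{proof}
Combine Propositions~\ref{p:lf} and~\ref{p:choice} with Lemma~\ref{l:colouring} and Theorem~\ref{B}.
\end{proof}

The obstruction to choice functions is one half of the Kuratowski--Sierpi\'nski theorem. We include the argument.

\begin{lemma}[\cite{Kuratowski,Sierpinski}]\label{l:KS}
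If $X$ contains the join of discrete sets $A_0,\dots,A_p$ with $|A_i|=\aleph_i$, then there is no function $f$ as in Proposition~\ref{p:choice}.
\end{lemma}
\begin{proof}
Suppose that $f$ exists. We choose $a_i\in A_i$ for $i=p,\dots,0$ in turn. Given $a_{i+1},\dots,a_p$, there are fewer than $\aleph_i$ tuples $(x_0,\dots,x_{i-1})\in A_0\times\dots\times A_{i-1}$. For each of them there are finitely many $x_i\in A_i$ such that $f(\{x_0,\dots,x_i,a_{i+1},\dots,a_p\})$ omits $x_i$. Choose $a_i$ different from all these $x_i$. Then $f(\{a_0,\dots,a_p\})$ omits no vertex, a contradiction.
\end{proof}

\subsection{Buildings}\label{s:build}
Our reference for buildings is \cite[Chapters 4 and 5]{AB}. We say that a building has \emph{thickness $\kappa$} if each panel lies in exactly $\kappa$ chambers. Such a building has $\kappa$ vertices, and the links of its non-maximal simplices are buildings of thickness $\kappa$. In the Coxeter complex, the vertices of type $s$ are the cosets of $W_{S\setminus s}$, and two vertices of different types are joined when they intersect.

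\subsubsection{Deleting vertices}

\begin{lemma}\label{l:generic}
A locally spherical building of thickness $\kappa$ is locally $\kappa$-CM.
\end{lemma}
\begin{proof}
It suffices to show that $\tilde H_j(\Delta-F)=0$ for $j<d$, where $\Delta$ is a spherical building of dimension $d\geq0$ and thickness $\kappa$, and $F$ is small. Every simplex avoiding $F$ lies in a chamber avoiding $F$: start with any chamber containing it and replace the unwanted vertices one at a time. This also applies to the empty set. So a given reduced $j$-cycle of $\Delta-F$ is supported on a finite non-empty set $\mathcal{D}$ of chambers avoiding $F$. Enlarge $\mathcal{D}$ to a small set $\mathcal{D}'$ by adding one chamber through each vertex of $F$.

We claim that some chamber $C$ is opposite to every $E\in\mathcal{D}'$. Start with any $C$, and let $w_E$ be the Weyl distance from $E$ to $C$. For a generator $s$, each $E$ has a unique nearest chamber on the $s$-panel of $C$. As $\mathcal{D}'$ is small, we can replace $C$ by a chamber on this panel that is nearest to none of them. This replaces each $w_E$ by the longer of $w_E$ and $w_Es$. Doing so once for each generator increases the length of every $w_E$ that is not already the longest element. Finitely many rounds prove the claim.

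For $D\in\mathcal{D}$, let $\Sigma_D$ be the apartment containing $C$ and $D$. Every vertex of $F$ is opposite to a vertex of $C$, and the only such vertices in $\Sigma_D$ are those of $D$. So $Y=\bigcup_{D\in\mathcal{D}}\Sigma_D$ avoids $F$. It remains to see that $\tilde H_j(Y)=0$.

We use the standard shelling of a building \cite{Bjorner}: list the chambers of $Y$ by increasing distance from $C$. Suppose that a face $\tau$ of a chamber $B$ lies in an earlier chamber. Then $B$ is not the chamber containing $\tau$ nearest to $C$. By the gate property, $\tau$ lies in a chamber $B'$ adjacent to $B$ and nearer to $C$. Apartments are convex, so $B'$ belongs to $Y$. Thus $B$ meets the earlier chambers in a union of panels. So $Y$ is shellable of dimension $d$, and $\tilde H_j(Y)=0$.
\end{proof}

\subsubsection{The height of a building}

\begin{lemma}\label{l:square}
Let $s,t\in S$ be generators that do not commute. In a building of type $(W,S)$, the bipartite graph induced on the vertices of types $s$ and $t$ has no $4$-cycle.
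\end{lemma}
\begin{proof}
Suppose that $u\neq u'$ have type $s$, that $v\neq v'$ have type $t$, and that they form a $4$-cycle. Some apartment contains the edges $uv$ and $u'v'$. Apartments are full subcomplexes, so we may work in the Coxeter complex and take $u=W_{S\setminus s}$ and $v=W_{S\setminus t}$. Choose $w\in u'\cap v'$. Since $u'$ meets $v$ and $v'$ meets $u$,
\[
w\in W_{S\setminus t}W_{S\setminus s}\quad\text{and}\quad w\in W_{S\setminus s}W_{S\setminus t}.
\]
By the deletion condition, $w$ has a reduced word in which every $s$ precedes every $t$, and another in which every $t$ precedes every $s$. Both letters occur in both words, as $w$ lies in neither $u$ nor $v$.

By Tits' theorem, any two reduced words for $w$ are connected by braid moves \cite[Chapter 2]{AB}. Consider a word in which every $s$ precedes every $t$. It contains neither $sts$ nor $tst$, so it admits no braid move on the letters $s,t$. Any other braid move rewrites a segment missing one of these letters and preserves the set of letters in that segment. So every $s$ still precedes every $t$ after the move. This is a contradiction.
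\end{proof}

\begin{proposition}\label{p:height}
The $1$-skeleton of a building of type $(W,S)$ has height at most $a$, the largest number of pairwise commuting elements of $S$.
\end{proposition}
\begin{proof}
A graph without $4$-cycles has countable colouring number \cite{EH}. To recall why, use induction on the number $\lambda$ of vertices, the countable case being clear. Well-order the vertices in type $\lambda$, and let $V_\xi$ be the closure of the first $\xi$ of them under taking the common neighbour of two vertices, which is unique when it exists. The $V_\xi$ form a continuous chain of sets of size less than $\lambda$. A vertex of $V_{\xi+1}\setminus V_\xi$ has at most one neighbour in $V_\xi$. Order each difference by induction and concatenate.

Call an edge of the building \emph{special} if the types of its endpoints do not commute. By Lemma~\ref{l:square}, the special edges form a finite union of graphs without $4$-cycles. By Lemma~\ref{l:colouring} this union has countable colouring number. So we can well-order all vertices in such a way that each has finitely many special edges to earlier vertices.

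For $I\subset S$, let $G_I$ be the graph induced on the vertices with type in $I$, and let $a(I)$ be the largest number of pairwise commuting elements of $I$. We show by induction on $a(I)$ that $G_I$ has height at most $a(I)$. If $a(I)=0$, then $G_I$ is empty. Otherwise let $v\in G_I$ have type $s$, and let $I'$ be the set of elements of $I\setminus s$ commuting with $s$. Then $a(I')\leq a(I)-1$. All but finitely many earlier neighbours of $v$ in $G_I$ lie in $G_{I'}$. By Lemma~\ref{l:height} they induce a graph of height at most $a(I)-1$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{C}}

\begin{proof}
By Lemma~\ref{l:generic}, $X$ is locally $\kappa$-CM. So $H^\lf_{n-p}(X)=0$ by Proposition~\ref{p:lf}.

If $p\geq a$ or $\kappa<\aleph_p$, then the $1$-skeleton of $X$ has height at most $p$, by Proposition~\ref{p:height} or Lemma~\ref{l:height}. Proposition~\ref{p:vanish}, applied to the set of all vertices, gives $H^p(X;h_n)=0$.

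Suppose that $p<a$ and $\kappa\geq\aleph_p$. Choose a set $J\subset S$ of $p+1$ pairwise commuting generators. The link of a simplex of cotype $J$, or $X$ itself if $J=S$, is a building of type $A_1^{p+1}$ and thickness $\kappa$. It is therefore the join of $p+1$ discrete sets of size $\kappa$. By Lemma~\ref{l:KS} and Proposition~\ref{p:choice}, $H^p(X;h_n)\neq0$.
\end{proof}

\end{document}
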